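# ABRUPT LOSS OF ECOLOGICAL EQUILIBRIUM IN A MONOTONE LATTICE POPULATION

Claude

*Autonomous unpublished manuscript*

We consider a population on $\mathbb Z^d$, $d\ge2$, with monotone finite-range dynamics, independent deaths and an Allee effect. When the Allee effect acts fast enough, we prove that the extinction transition is discontinuous. The equilibrium density is close to one up to and including the critical death probability, and it is zero beyond it.

**1. Introduction.** A spatial population is in ecological equilibrium when its density settles at a positive and finite value. The contact process is the basic example. Bertacchi, Posta and Zucca [2] constructed equilibria for the larger class of restrained branching random walks, in which crowding lowers the birth rate. They gave conditions for equilibrium and conditions for extinction, and left open the passage from one to the other. For the contact process on $\mathbb Z^d$ this passage is gradual: by the theorem of Bezuidenhout and Grimmett [4], the equilibrium density tends to zero at the critical point.

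A different behavior is expected in the presence of an *Allee effect*, that is, when individuals suffer from having too few neighbors. Mean field equations then predict a tipping point, at which a dense population collapses. The standard lattice models are Toom's automaton [16] with one-sided noise and the sexual, or quadratic, contact processes that go back to Durrett and Gray (see [6]). A discontinuous transition has been conjectured for the quadratic contact process [7] and is seen in simulations [13].

Rigorous results on jumps concern other settings: limits of fast stirring or long range [8, 14], random regular graphs and trees [5], nearest particle systems, which have infinite range ([12], Chapter VII), and a static bootstrap percolation model [15]. As far as we know, no monotone two-state system on $\mathbb Z^d$ with finite range and independent deaths has been shown to jump at a positive critical death rate. These systems are not reversible, so equilibrium statistical mechanics does not apply. Block constructions prove survival only on open sets of parameters, and hence never at the critical point.

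We prove that such a jump occurs for the following model. Each site of $\mathbb Z^d$ is occupied or vacant. The *group* of $x$ is $\Delta_x=\{x,x-e_1,\dots,x-e_d\}$, and a group is *depleted* if at least two of its sites are vacant. Fix an integer $M\ge0$ and $p\in(0,1)$. A generation consists of three stages.

(a) *Reproduction.* The population is replaced by its offspring. The site $x$ receives an offspring if and only if $\Delta_x$ is not depleted.

(b) *Allee effect.* All members of depleted groups die. This is repeated $M$ times.

(c) *Accidents.* Each remaining individual dies with probability $p$, independently of the others.

For $d=2$, reproduction needs two parents out of three, and an individual left alone in a group dies. The case $d=2$, $M=0$ is Toom's automaton with one-sided noise. For every $M$ the process is monotone and has finite range, and the empty configuration is absorbing.

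Started from the full configuration, the process converges to its largest invariant measure. We denote the density of this measure by $\theta(p)$ and put $p_c:=\sup\{p:\theta(p)>0\}$. If $\theta(p)=0$, every population dies out locally. Our first result excludes all intermediate densities (Proposition 4.1 gives the full statement).

PROPOSITION 1.1. *Let $d\ge2$. There is a constant $C=C(d)$ with the following property. For every $\epsilon>0$, all sufficiently large $M$ and every $p$, either $\theta(p)=0$, or $p\le\epsilon$ and $\theta(p)\ge1-Cp$.*

Call two sites neighbors if they belong to a common group, and call the connected components of the vacant set *holes*.

THEOREM 1.2. *Let $d\ge2$ and $\gamma\ge1$. There are constants $C$ and $M_0$, depending only on $d$ and $\gamma$, such that for $M\ge M_0$:*

(i) *$0<p_c<1$, and $p_c\to0$ as $M\to\infty$;*

(ii) *$\theta(p)\ge1-Cp\ge1/2$ for $p\le p_c$, while $\theta(p)=0$ for $p>p_c$;*

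(iii) *for $p\le p_c$ and $r\ge1$, the equilibrium probability that the origin lies in a hole of diameter at least $r$ is at most $Cp\,r^{-\gamma}$.*

Thus the equilibrium survives at the critical point, and neither its density nor the typical size of its holes announces the collapse.

The proof does not locate $p_c$. A large hole is roughly a simplex. Accidents can push a face outward at one place, and the Allee effect spreads this advance over the whole face. If such an advance has even a small probability, then a much larger hole has many independent chances to make it, and it grows forever. Survival therefore forces advances to be rare at every scale. The difficulty is that the lifetimes of large holes near $p_c$ are unknown and could be enormous. We bound the rate of advances by the inverse lifetime of a larger hole, and the unknown lifetimes then cancel in a product over scales.

Several ingredients are borrowed. The passage between scales uses the merging argument of Aizenman and Lebowitz [1]. That Toom's rule does not break connected sets is classical (see [9]). The idea of a finite-size criterion comes from [4], although we apply it to holes. We also use the Harris inequality [10] and, only to show $p_c>0$, Toom's stability theorem [16].

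The paper is arranged as follows. Section 2 describes the geometry of holes. In Section 3 we bound the rate at which holes advance (Proposition 3.1). In Section 4 we deduce Proposition 1.1 and Theorem 1.2. Section 5 contains remarks, an example and open questions.

## 2. Preliminaries.

2.1. *Space-time geometry.* Put $m:=d+1\ge3$. We represent space-time by $\mathbb Z^m$. The *time* of a point $x$ is $t(x):=\sum_ix_i$, and its *parents* are $x-e_1,\dots,x-e_m$. Two points of equal time are *neighbors* if they differ by some $e_i-e_j$, $i\ne j$. Dropping the last coordinate identifies each time layer with $\mathbb Z^d$, and the parents of $x$ with $\Delta_x$. We write $A|_t$ and $A|_I$ for the part of a set $A$ at time $t$ and at times in $I$.

Spatial position is measured by
$$\ell_i(x):=x_i-t(x)/m,\qquad |x|:=\max_i|\ell_i(x)|.$$
Since $\sum_i\ell_i=0$, we have $\max_i\ell_i(x)\ge|x|/d$. Translation by $(1,\dots,1)$ adds $m$ to the time and does not change $\ell$. The *heights* and the *size* of a finite set $A$ are
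$$h_i(A):=\max_{x\in A}\ell_i(x),\qquad s(A):=\sum_ih_i(A).$$
We shall use the *prisms*
$$\Pi(b):=\{x:\ell_i(x)\le b_i\text{ for all }i\},\qquad\Pi_R:=\Pi(R,\dots,R).$$
On $\Pi_R$ each $\ell_i$ takes values in $[-dR,R]$. A nonempty slice $\Pi(b)|_t$ is a connected lattice simplex whose heights exceed $b_i-1$.

2.2. *Holes and lineages.* For a subset $W$ of a layer, let $UW$ be the set of points with at least two parents in $W$, let $DW$ be the set of parents of points of $W$, and put $FW:=W\cup DUW$. On vacant sets, reproduction acts as $U$ and one round of the Allee effect acts as $F$.

If $A\subset\mathbb Z^m$ is bounded below in time, the *process generated by $A$* is the set $[A]$ which is empty at early times and satisfies
$$[A]|_t=F^MU([A]|_{t-1})\cup A|_t.$$
For general $A$ we put $[A]:=\bigcup_n[A|_{[-n,\infty)}]$. Points of $[A]$ are called *vacant*. The map $A\mapsto[A]$ is increasing and commutes with translations and permutations of coordinates. Moreover, $[A\cup S]=[A]$ whenever $S\subset[A]$.

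Let the *noise* $\omega$ contain each point of $\mathbb Z^m$ independently with probability $p$. Then $[\omega]|_0$ is the vacant set in equilibrium, and $\theta(p)=\mathbb P(0\notin[\omega])$.

LEMMA 2.1. *Let $C$ be a finite connected subset of a layer.*

(i) *$FC$ is connected and has the same heights as $C$.*

(ii) *If $C$ is a single point, then $UC=\emptyset$. Otherwise $UC$ is connected and $h_i(UC)=h_i(C)-1/m$ for all $i$.*

(iii) *If $A$ is finite, then $[A]$ has the same heights as $A$, and it ends at most $s(A)$ time units after the last point of $A$. In particular, any subset of a prism generates a process inside that prism.*

PROOF. The points of $UC$ are the coordinatewise maxima $x\vee y$ of pairs of neighbors in $C$. Two such pairs sharing the point $y$ give points $y+e_i$ and $y+e_j$, which are equal or neighbors. Also, the maximum of each coordinate is the same on $C$ and on $UC$. This proves (ii). The parents of $x\vee y$ are mutual neighbors, include $x$, and are coordinatewise at most $x\vee y$. This proves (i).

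By induction on time, for each $x\in[A]$ and each $i$ there is $z\in A$ with $t(z)\le t(x)$ and $x_i\le z_i$. Hence $\ell_i(x)\le h_i(A)-(t(x)-t^*)^+/m$, where $t^*$ is the last time of $A$. Summing over $i$ completes (iii). □

So holes may merge, but they never split. If $C$ is a hole of $[A]|_t$ with at least two points, its *successor* is the hole of $[A]|_{t+1}$ containing $UC$. The hole $C$ and its iterated successors form the *lineage* of $C$. We say that the points of $C$ *lead to* these holes and to their points. This relation is preserved when $A$ is enlarged. The lineage of a connected vacant set is that of the hole containing it.

Two subsets of a layer *touch* if they intersect or contain neighboring points.

LEMMA 2.2. *Let $A$ and $A'$ be finite.*

(i) *If $[A]|_t$ and $[A']|_t$ do not touch for any $t\le u$, then $[A\cup A']=[A]\cup[A']$ up to time $u$.*

(ii) *Let $C$ be a hole of $[A]|_u$, and let $K$ be the set of points of $A$ leading to $C$. Up to time $u$, the holes of $[A]$ that lead to $C$ make up $[K]$, and the other holes make up $[A\setminus K]$.*

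PROOF. We use induction on $t$, and the fact that $U$ and $F$ commute with the union of two sets that do not touch. For (i), note that $F^jU([A]|_{t-1})\subset[A]|_t$ for all $j\le M$, and likewise for $A'$. So these intermediate sets do not touch.

For (ii), let $X_t$ be the union of the holes at time $t$ that lead to $C$, and let $X_t'$ be the union of the others. Then $UX_{t-1}\subset X_t$ and $UX'_{t-1}\subset X'_t$. Every point of $FW$ is connected to $W$ within $FW$, so these inclusions persist after each application of $F$. Hence the two parts evolve separately. □

The next lemma shows that a hole quickly fills the simplex circumscribed to it.

LEMMA 2.3. *Let $C$ be a finite hole at time $t$, and let $n(M+1)\ge s(C)$. At time $t+n$ the lineage of $C$ contains every point $x$ of that time with $\ell_i(x)\le h_i(C)-n/m$ for all $i$.*

PROOF. Write $s=s(C)$. If $n>s$ there is no such point, so assume $n\le s$.

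We have $UDW\supset DUW$. Indeed, if $y$ has two parents $x,x'$ in $W$, then $y-e_k$ has the two parents $x-e_k,x'-e_k$ in $DW$. It follows that
$$UD^jW\supset D^jUW,\qquad FD^jW\supset D^{j+1}UW.$$
The map $(F^MU)^n$ contains $nM\ge s-n$ factors $F$. Use the second inclusion for $s-n$ of them, and $FW\supset W$ for the others. This gives $(F^MU)^nC\supset D^{s-n}U^sC$. By Lemma 2.1, $U^sC$ is a single point $a$ with $\ell_i(a)=h_i(C)-s/m$, and $D^{s-n}\{a\}$ is the set in the statement. □

2.3. *Trials on the faces of a large hole.* In the process generated by $\Pi_L|_0$ and $\omega\cap\Pi_{2L}$, we call the lineage of $\Pi_L|_0$ the *base*. Its size never exceeds $2mL$. For any integer $n\ge2mL/M$, Lemma 2.3 gives:

**(2.1)** *If the base has heights at least $b_1,\dots,b_m$ at time $t$, then it contains $\Pi(b_1-n,\dots,b_m-n)|_{t+n}$.*

At times $0\le t\le n$ the base contains $\Pi_{L-n-1}|_t$, by the action of $U$ alone.

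A *trial* is an event determined by the noise in a prism $\Pi_R$. We shall run independent copies of a trial along the faces of the base. There is a constant $\Gamma=\Gamma(d)\ge2$ such that, if $R\ge1$ and $L\ge\Gamma jR$, then on each face $i$ we can reserve $j$ *slots* with the following properties.

- All $mj$ slots are disjoint. Those on face $i$ lie in $\Pi_{2L}\cap\{\ell_i>0,\ \ell_{i'}\le0\text{ for }i'\ne i\}$.
- For every time $t$ and every $\lambda\in[L-2mR,L+2mR]$, each slot on face $i$ contains a prism $v+\Pi_R$ with $t(v)=t$ and $|\ell_i(v)-\lambda|<1$.

To see this, choose distinct indices $i',i''\ne i$; this is where $d\ge2$ is needed. Take the vector with $i$th coordinate $\lambda$ and all other coordinates $-\lambda/d$. For the $q$th slot, add $2mRq(e_{i'}-e_{i''})$ and round, to obtain $\ell(v)$. Different slots on the same face are then separated by the value of $\ell_{i'}-\ell_{i''}$.

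To *place* a trial in a slot on face $i$, we exchange the coordinates $1$ and $i$ and translate. We can send a given time of the trial to any time. We can also send a given level $\ell_1=a\in[-mR,R]$ to any level of $\ell_i$ within $R$ of $L$, with an error less than 1. Trials in different slots are independent.

## 3. Growth of holes.

In this section we show that holes rarely advance when an equilibrium exists.

For an integer $R\ge1$, consider the process generated by $\Pi_R|_0$ and $(\omega\cap\Pi_R)|_{(0,\infty)}$. Let $T(R)$ be the least multiple $u$ of $m$ such that the lineage of $\Pi_R|_0$ is alive at time $u$ with probability at most $1/2$. This *lifetime* is finite because $p<1$. It is nondecreasing in $R$, and $T(R)>mR$. By restarting from the full slice at multiples of $T(R)$, we obtain:

**(3.1)** *There is an event of probability at most $2^{-\lfloor u/T(R)\rfloor}$, determined by the noise at times in $(0,u]$, which occurs whenever a process generated by a subset of $\omega\cap\Pi_R$ has a lineage alive at times $0$ and $u$.*

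Next, put $S:=\Pi(0,R,\dots,R)$ and consider the process generated by $(S\cup(\omega\cap\Pi_R))|_{[0,W)}$. Let $\hat C_t$ be its hole containing $S|_t$. We define the increasing event
$$\mathcal E(R,r,W):=\{h_1(\hat C_t)\ge r\text{ for some }t\in[0,W)\}.$$
In words, a face which is kept in place at level $0$ advances to level $r$. We fix $r_0:=1000m$.

PROPOSITION 3.1. *Let $\kappa,N\ge1$ and $\epsilon>0$. There is $M_0=M_0(d,\kappa,N,\epsilon)$ such that, if $M\ge M_0$ and $\theta(p)>0$, then*
$$\mathbb P(\mathcal E(R,r,W))\le\epsilon\,\frac W{T(R)}$$
*for all integers $r_0\le r\le R\le\kappa r$ and all positive multiples $W$ of $m$ with $W\le NT(R)$.*

The proof needs a criterion for extinction and a way to keep a face in place for a time comparable to $T(R)$.

3.1. *A criterion for extinction.* Let $u$ be a positive multiple of $m$. Denote by $\mathcal B(L,g,u)$ the event that the process generated by $\Pi_L|_0$ and $\omega\cap\Pi_{4L}$ contains both $\Pi_{L/2}|_{[0,u]}$ and $\Pi_{L+g}|_u$. On this event, these slices belong to the lineage of $\Pi_L|_0$.

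LEMMA 3.2. *Let $50m\le g\le L$ and $\mathbb P(\mathcal B(L,g,u))\ge1-\delta$. Let $L'\ge4\Gamma jL$ and $M\ge20mL'/g$. Then, for some $u'$, the event $\mathcal B(L',g/2,u')$ has probability at least $1-m\delta^j$, even if only the noise in $\Pi_{2L'}$ is used.*

PROOF. Place $j$ copies of $\mathcal B(L,g,u)$ on each face of $\Pi_{L'}$. Start them at time 0 and send their level $0$ to $L'-L-1$, so that their initial slices lie in $\Pi_{L'}|_0$. With probability at least $1-m\delta^j$, one copy succeeds on every face. The heights of the base are then at least $L'-L$ during $[0,u]$, and at least $L'+g-3$ at time $u$. Apply (2.1) with a multiple $n$ of $m$ in $[g/10,g/4]$, and take $u'=u+n$. □

LEMMA 3.3. *Let $\kappa\ge1$ and $\epsilon>0$. There is $M_0=M_0(d,\kappa,\epsilon)$ such that the following holds for $M\ge M_0$. If $\mathbb P(\mathcal B(L,g,u))\ge\epsilon$ for some $u$ and some $50m\le g\le L\le\kappa g$, then $\theta(p)=0$.*

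PROOF. The events given by Lemma 3.2 can be chained, each one starting from the slice produced by the previous one. We bound the failure probability of a chain by the sum of the failure probabilities of its steps.

Put $\chi:=8\Gamma$ and $\delta_1:=1/(8m\chi^2)$. Let $L_1:=4\Gamma jL$. At most $8\Gamma j\kappa+1$ steps take the radius from $L_1$ to $2L_1$, and each fails with probability at most $m(1-\epsilon)^j$. Choose $j=j(d,\kappa,\epsilon)$ large, and then $M_0$ so that Lemma 3.2 applies. We obtain $\mathbb P(\mathcal B(L_1,L_1,u_1))\ge1-\delta_1$ for some $u_1$.

Suppose now that $\mathbb P(\mathcal B(L_q,L_q,u_q))\ge1-\delta_q$. Apply Lemma 3.2 with $j=2$, assuming $M_0\ge20m\chi^2$. A chain of at most $2\chi^2$ steps takes the radius from $\chi L_q$ to $\chi^2L_q$, and it fails with probability at most
$$\delta_{q+1}:=2m\chi^2\delta_q^2\le\delta_q/4.$$
The initial part of this chain gives the same hypothesis for $L_{q+1}:=\chi L_q$ and $\delta_{q+1}$.

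The $q$th chain ends at the radius where the next one starts, and $\sum_q\delta_q<1$. So, with positive probability, the process generated by $\Pi_{\chi L_1}|_0$ and $\omega$ contains $(n,\dots,n)$ for every $n\ge0$. This event is increasing. By the Harris inequality, with positive probability it occurs together with $\Pi_{\chi L_1}|_0\subset\omega$.

The indicators of the events $\{(n,\dots,n)\notin[\omega]\}$ form a stationary ergodic sequence with mean $\theta(p)$. With positive probability they all vanish, so $\theta(p)=0$. □

3.2. *Holding a face.* A hole with a long lifetime must linger at some level. The next lemma turns this observation into a trial that can be launched at a prescribed time.

LEMMA 3.4. *Let $1\le g\le R$ and $J:=\lfloor mR/g\rfloor+1$. There are a level $a\in[-mR,R]$ and a time $u$ for which the following event $\mathcal H$ has probability at least $1/(2J)$. In the process generated by $\Pi(a,R,\dots,R)|_u$ and $\omega\cap\Pi_R$, the lineage of this slice has $h_1>a-g$ at all times in $[u,u+T(R)/(2J))$.*

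PROOF. Put $\omega':=(\omega\cap\Pi_R)|_{(0,\infty)}$, and let $(C_t)$ be the lineage of $\Pi_R|_0$ in $[\Pi_R|_0\cup\omega']$. Let $a_j:=R-jg$, and let $\sigma_j$ be the first time at which the lineage is dead or has $h_1\le a_j$. Then $\sigma_0=0$. Since $a_J<-dR$, the time $\sigma_J$ is the time of death. With probability greater than $1/2$ we have $\sigma_J>T(R)-m\ge T(R)/2$. Hence, for some $j<J$,
$$\mathbb P\big(\sigma_{j+1}-\sigma_j\ge T(R)/(2J)\big)\ge1/(2J).\tag{3.2}$$

If the lineage is alive at time $\sigma_j$, let $K$ be the set of points of $\omega'$ that lead to $C_{\sigma_j}$. Fix a possible value $(u,K_0)$ of $(\sigma_j,K)$. By Lemma 2.2, this value is taken if and only if $K_0\subset\omega'$ and the processes $[\omega'\setminus K_0]$ and $[\Pi_R|_0\cup K_0]$ do not touch up to time $u$. The latter is a decreasing condition on $\omega'\setminus K_0$.

When this value is taken, the vacant set at time $u$ is $C_u\cup[\omega'\setminus K_0]|_u$, and $C_u\subset\Pi(a_j,R,\dots,R)$. So the event in (3.2) implies that $\omega'\setminus K_0$ realizes the increasing event $\mathcal H$ with parameters $a_j$ and $u$. By the Harris inequality, the conditional probability of the event in (3.2), given $(\sigma_j,K)=(u,K_0)$, is at most $\mathbb P(\mathcal H)$. Averaging over $(u,K_0)$ shows that some $u$ has the required property. □

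We shall also need to know that lifetimes grow with the scale.

LEMMA 3.5. *There are an integer $\Lambda=\Lambda(d)\ge24m^3$ and $M_0=M_0(d)$ such that $T(\Lambda R)\ge100\,T(R)$ for all $R\ge r_0$ and $M\ge M_0$.*

PROOF. Choose $j$ with $100m2^{-j}<1/2$, and then $\Lambda\ge\max(24m^3,400m,2\Gamma j)$. Consider the process that defines $T(\Lambda R)$. Suppose that its lineage contains $\Pi_L|_t$, where $\Lambda R/2\le L\le\Lambda R$.

On each face place $j$ copies of the trial that the lineage of $\Pi_R|_0$ is alive at time $T(R)-m$. Start them at time $t$ and send their level $R$ to $L-1$. With probability at least $1-m2^{-j}$, one copy succeeds on every face. At time $t+T(R)-m$ all heights are then at least $L-mR-2$.

For large $M$ we can choose a positive multiple $n$ of $m$ with $m\Lambda R/M\le n\le R$. By Lemma 2.3, $n$ steps later the lineage contains a slice of $\Pi_{L-2mR}$. This round lasts at least $T(R)$. Starting from $L=\Lambda R$, one hundred successive rounds all succeed with probability greater than $1/2$. □

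3.3. *From an advance to extinction.* We now combine an advancing trial with two holding trials on each face.

PROOF OF PROPOSITION 3.1. Write $T=T(R)$ and suppose that $\mathbb P(\mathcal E(R,r,W))>\epsilon W/T$. We shall prove that $\theta(p)=0$. Below, $c$ denotes positive constants depending only on $d,\kappa,N,\epsilon$.

The translates of $\mathcal E(R,r,W)$ to consecutive time windows are independent, and each implies the corresponding event for the union of the windows. Replacing $W$ by $\lceil T/W\rceil W$, we may therefore assume that
$$W\le(N+1)T,\qquad\mathbb P(\mathcal E(R,r,W))\ge1-e^{-\epsilon}.$$
Put $g:=r/20$ and $L:=3\Gamma R$. Let $J$ and $\mathcal H$ be as in Lemma 3.4, and let $\tau:=\lfloor T/(5J)\rfloor$. Then $J\le20m\kappa+1$ and $\tau\ge cT$. The trial $\mathcal H$ holds its level, up to a loss $g$, for $2\tau$ steps. If $M_0$ is large, there is a positive integer $n$ with $2mL/M\le n\le g/20$.

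*The advancing trial.* On $\mathcal E(R,r,W)$, let $t_1$ be the first time with $h_1(\hat C_t)\ge r$. Let $t_0$ be the last earlier time with $h_1(\hat C_t)\le r/2$, and put $t_0=-1$ if there is none. Since $W/\tau$ is bounded, there are integers $u_0\le u_1$ such that
$$\mathcal G:=\mathcal E(R,r,W)\cap\{t_0\in[u_0,u_0+\tau),\ t_1\in[u_1,u_1+\tau)\}$$
has probability at least $c$.

All points of $S|_{[0,t_0]}$ lead to $\hat C_{t_0}$. By Lemma 2.2, the other holes of the trial at time $t_0$ are generated by the noise alone. This gives the following, for $t_0<t\le t_1$.

**(3.3)** *A process which includes the noise of the trial, and in which $\Pi(r/2,R,\dots,R)|_{t_0}$ and $S|_{(t_0,t]}$ are vacant, contains $\hat C_t$.*

*The construction.* On each face $i$ of $\Pi_L$ we use three slots.

1. In the first we launch $\mathcal H$ at time $0$, sending its level $a$ to $L-1$.
2. In the second we place $\mathcal G$, sending its time $u_0$ to $0$ and its level $r/2$ to $L-3g$. Denote the images of $t_0$ and $t_1$ by $t_0^i$ and $t_1^i$. With $u^*:=u_1-u_0$, we have $0\le t_0^i<\tau$ and $u^*\le t_1^i<u^*+\tau$.
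3. In the third we launch $\mathcal H$ at time $t_1^i+n$, sending its level $a$ to $L+6g$.

The launch time of the third trial is determined by the noise in another slot. Hence all $3m$ trials succeed with probability at least $c$. Assume that they do.

The first trials keep all heights of the base above $L-g-2$ during $[0,2\tau]$. By (2.1), the base contains $\Pi_{L-2g}$ during this interval. In particular, at time $t_0^i$ it contains the first set required in (3.3).

We claim that all heights are at least $L-4g$ up to time $u^*+2\tau$. Suppose that this holds before time $t$. By (2.1), the base contains $\Pi_{L-5g}$ up to time $t$. It therefore contains the images of $S$, which lie below level $L-12g$. There are three cases for $h_i$ at time $t$.

- If $t\le t_0^i$, the bound follows from the first trial.
- If $t_0^i<t\le t_1^i$, then (3.3) gives $h_i>L-3g-1$. At time $t_1^i$ it gives $h_i\ge L+7g-1$.
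- If $t>t_1^i$, then $h_i\ge L+4g$. Indeed, $h_i$ decreases by at most $n$ during the $n$ steps after $t_1^i$. By (2.1), at time $t_1^i+n$ the base contains the initial slice of the third trial. That trial keeps $h_i\ge L+4g$ for $2\tau$ further steps.

This proves the claim. It also shows that all heights are at least $L+4g$ at time $u^*+2\tau$.

Let $u$ be the first multiple of $m$ with $u\ge u^*+2\tau+n$. By (2.1), the event $\mathcal B(L,g,u)$ occurs. Thus $\mathbb P(\mathcal B(L,g,u))\ge c$, with $g\ge50m$ and $L\le60\Gamma\kappa g$. Lemma 3.3 now gives $\theta(p)=0$. □

## 4. Ecological equilibrium and its collapse.

This section proves the following statement, which contains Proposition 1.1, and then Theorem 1.2.

PROPOSITION 4.1. *Let $\gamma\ge1$. There is $C=C(d,\gamma)$, and for each $\epsilon>0$ there is $M_0$, such that if $M\ge M_0$ and $\theta(p)>0$, then $p\le\epsilon$, $1-\theta(p)\le Cp$, and*
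$$\mathbb P\big(\text{the hole of }0\text{ in }[\omega]\text{ contains some }y\text{ with }|y|\ge r\big)\le Cp\,r^{-\gamma},\qquad r\ge1.$$

Let $\Lambda$ be as in Lemma 3.5, and let $N\ge1$ be a constant to be chosen. For $k\ge0$ define
$$r_k:=\Lambda^kr_0,\qquad T_k:=T(4r_k),\qquad\tau_k:=N\sqrt{T_kT_{k+2}}.$$
Then $\tau_k\ge r_k$ and $\tau_{k+1}\ge100\tau_k$. The geometric mean in $\tau_k$ will make the unknown lifetimes cancel.

A finite nonempty set $K$ is a *cluster* if, in $[K]$, all its points lead to a common hole. Its *duration* is the difference between its last and first times. A cluster is *$k$-large* if its size is at least $r_k$ or its duration is at least $\tau_k$. It is *$k$-critical* if, in addition, its size is at most $3r_k$ and its duration is at most $3\tau_k$. The next lemma is a space-time version of the argument of [1].

LEMMA 4.2. *Every $k$-large cluster contains a $k$-critical cluster.*

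PROOF. Since successors are unique, leading to a common hole is an equivalence relation on vacant points. Let $K_1$ and $K_2$ be clusters whose processes touch at some time. All points of $[K_1]$ are equivalent, and so are all points of $[K_2]$. Hence $K_1\cup K_2$ is a cluster.

Let $x_1\in[K_1]$ and $x_2\in[K_2]$ be equal or neighbors. By Lemma 2.1(iii),
$$h_i(K_1\cup K_2)\le h_i(K_1)+h_i(K_2)-\min(\ell_i(x_1),\ell_i(x_2)).$$
Summing over $i$ gives $s(K_1\cup K_2)\le s(K_1)+s(K_2)+1$. By the same lemma, any gap between the time spans of $K_1$ and $K_2$ has length at most $\max(s(K_1),s(K_2))$.

Now partition the given cluster into single points, and repeatedly merge two parts whose processes touch. By Lemma 2.2(i), this can be continued until one part remains. The first $k$-large part that appears is the union of two parts which are not $k$-large. By the bounds above it is $k$-critical. □

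A *$k$-box* is a translate of $\Pi_{4r_k}|_{[0,5\tau_k)}$. Let $\pi_k$ be the probability that the noise in a given $k$-box contains a $k$-critical cluster.

A $k$-critical cluster lies in $z+\Pi_{3r_k}$ for each of its points $z$. We can therefore use a grid of $k$-boxes, with spacings of order $r_k$ in space and $\tau_k$ in time, such that every $k$-critical cluster lies in a box of the grid.

LEMMA 4.3. *Given $\gamma\ge1$, one can choose $N$ and $M_0$, depending only on $d$ and $\gamma$, so that if $M\ge M_0$ and $\theta(p)>0$, then for all $k\ge0$*
$$\frac{\pi_{k+1}}{\tau_{k+1}}\le\Lambda^{-\gamma}\sqrt{\frac{T_{k+1}}{T_{k+3}}}\ \frac{\pi_k}{\tau_k}.$$

PROOF. In this proof $C$ depends only on $d$. Put $x:=\sqrt{T_{k+3}/T_{k+1}}\ge1$, so that
$$\tau_{k+1}/T_{k+1}=Nx,\qquad\tau_{k+1}/T_{k+3}=N/x.$$
Let $B'=\Pi_{4r_{k+1}}|_{[0,5\tau_{k+1})}$, and let $K\subset\omega\cap B'$ be a $(k+1)$-critical cluster. By Lemma 4.2, $K$ contains a $k$-critical cluster lying in one of at most $C\tau_{k+1}/\tau_k$ grid boxes $B$. For each such $B$ we shall find a further event which must occur and which is determined by the noise outside $B$.

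*Case 1: $K$ has duration at least $\tau_{k+1}$.* The lineage of the earliest point of $K$ is alive throughout the time span of $K$. Cover the time range of $B'$ by at most $C$ consecutive intervals. Take their common length to be a multiple of $m$ between $\tau_{k+1}/6$ and $\tau_{k+1}/5$.

The time range of $B$ has length at most $\tau_{k+1}/20$. So the lineage is alive throughout one of these intervals which is disjoint from that range. By (3.1), this implies an event of probability at most $C2^{-Nx/6}$, determined by the noise outside $B$.

*Case 2: $K$ has size at least $r_{k+1}$.* Put $\rho:=r_{k+1}/(4m)$, and note that $\rho/d\ge(4m+2)r_k$. Fix $z_0\in K\cap B$. There is $z\in K$ with $|z-z_0|\ge4\rho$.

Suppose first that, in $[K]$, some point of $K\cap B$ leads to a point $y$ with $|y-z_0|\ge\rho$. Then $\ell_i(y)\ge\ell_i(z_0)+\rho/d$ for some $i$. Since $\ell_i$ varies by at most $4mr_k$ on $B$, there is $\lambda\in r_k\mathbb Z$ with
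$$B\subset\{\ell_i\le\lambda\},\qquad\ell_i(y)\ge\lambda+r_k.$$

Otherwise, consider the first hole in the lineage of $z$ to which a point of $K\cap B$ leads. It exists because $K$ is a cluster, and it lies within distance $\rho$ of $z_0$. In particular it does not contain $z$. The preceding hole in the lineage of $z$ contains a point $y$ with $|y-z_0|\le\rho+1$, so $|y-z|\ge\rho$. By Lemma 2.2(ii), $z$ leads to $y$ already in $[K\setminus B]$. Hence there are $i$ and $\lambda\in r_k\mathbb Z$ with
$$\ell_i(z)\le\lambda,\qquad\ell_i(y)\ge\lambda+r_k.$$

In both situations, keeping the side $\{\ell_i\le\lambda\}$ vacant produces an advance by $r_k$ without using the noise in $B$. More precisely, $\omega\setminus B$ realizes the image of $\mathcal E(4r_{k+3},r_k,W)$ under the exchange of coordinates $1$ and $i$, followed by the translation $\lambda(e_i-e_{i'})$ for a fixed $i'\ne i$. Here $W$ is a multiple of $m$ in $[9\tau_{k+1},10\tau_{k+1}]$. The prism and time window of this event contain $[K]$, by Lemma 2.1(iii).

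There are at most $C$ choices of $(i,\lambda)$. We apply Proposition 3.1 with $\kappa=4\Lambda^3$, with $10N$ in place of $N$, and with an arbitrarily small $\epsilon'$. It shows that the union of these events has probability at most $C\epsilon'N/x$.

Combining the two cases and using independence, we get
$$\pi_{k+1}\le C\,\frac{\tau_{k+1}}{\tau_k}\,\pi_k\Big(2^{-Nx/6}+\frac{\epsilon'N}x\Big).$$
Choose $N$ so that $Cx2^{-Nx/6}\le\Lambda^{-\gamma}/2$ for all $x\ge1$. Then choose $\epsilon'$ so that $C\epsilon'N\le\Lambda^{-\gamma}/2$, and finally choose $M_0$. □

PROOF OF PROPOSITION 4.1. Assume that $\theta(p)>0$. Constants $C$ may now depend on $d$ and $\gamma$, but not on $M$, $p$ or $k$.

If the points $j(e_1-e_2)$, $1\le j\le r_0$, all belong to $\omega$, then $\mathcal E(r_0,r_0,m)$ occurs. By Proposition 3.1, $p^{r_0}$ is therefore as small as we wish when $M_0$ is large. In particular, $p\le\epsilon$.

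For small $p$, with probability at least $1/2$ there is no noise in $\Pi_{4r_2}$ during $(0,4mr_2+m]$. Lemma 2.1(iii) then gives $T_2\le C$. Also $\pi_0\le Cp\tau_0$, since a cluster contains a point of the noise. Iterating Lemma 4.3, we find
$$\frac{\pi_k}{\tau_k}\le Cp\,\Lambda^{-\gamma k}\sqrt{\frac{T_1T_2}{T_{k+1}T_{k+2}}}.$$
Both $\tau_k$ and $T_{k+1}$ are at most $N\sqrt{T_{k+1}T_{k+2}}$. Hence
$$\pi_k\Big(1+\frac{T_{k+1}}{\tau_k}\Big)\le Cp\,\Lambda^{-\gamma k}.\tag{4.1}$$

Suppose that $0\in[\omega]$. Since the dynamics has finite range, $0\in[A]$ for some finite $A\subset\omega$. By Lemma 2.2(ii), there is a cluster $K\subset\omega$ all of whose points lead to the hole of $0$ in $[K]$. If the hole of $0$ in $[\omega]$ contains $y$, we can choose $A$ so that the same is true in $[K]$. In that case $s(K)\ge|y|$.

If $K$ is not $0$-large, then Lemma 2.1(iii) shows that $\omega$ meets $\Pi_{r_0}|_{[-r_0,0]}$. This has probability at most $Cp$.

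Otherwise, let $k$ be the largest index such that $K$ is $k$-large. Then $s(K)<r_{k+1}$ and $0\in[K]$, so $K\subset\Pi_{r_{k+1}}$. By Lemma 4.2, $K$ contains a $k$-critical cluster lying in a grid box $B$.

At most $C$ of the possible boxes end at time $0$ or later. For each $j\ge0$, at most $C$ of them end in $[-(j+1)\tau_k,-j\tau_k)$. For a box of the latter kind, a lineage of $[K]$ is alive from the end of $B$ until time 0. By (3.1), this implies an event of probability at most $2^{-\lfloor j\tau_k/T_{k+1}\rfloor}$, independent of the noise in $B$. So the probability that such a cluster $K$ exists, with this value of $k$, is at most
$$C\pi_k\Big(1+\sum_{j\ge0}2^{-\lfloor j\tau_k/T_{k+1}\rfloor}\Big)\le C\pi_k\Big(1+\frac{T_{k+1}}{\tau_k}\Big)\le Cp\,\Lambda^{-\gamma k},$$
where the last step is (4.1).

Summing over all $k$ gives $1-\theta(p)\le Cp$. For $r\ge r_0$, summing over the $k$ with $r_{k+1}>r$ gives the bound on the hole of the origin. For $r<r_0$ that bound follows from the first one. □

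PROOF OF THEOREM 1.2. Toom's theorem [16] concerns monotone, translation invariant, finite-range automata with two states. It states that if the automaton erases every finite set of vacancies in finite time, then the equilibrium density of vacancies under independent noise tends to zero with the noise. By Lemma 2.1(iii) it applies here, so $p_c>0$.

Proposition 4.1 shows that $p_c\le\epsilon$ for large $M$, which completes (i). Take $M_0$ so large that $Cp_c\le1/2$.

The function $\theta$ is nonincreasing, so $\theta(p)>0$ for $p<p_c$. By Proposition 4.1, $\theta(p)\ge1-Cp$ for these $p$. Moreover, $\theta$ is the decreasing limit of the polynomials $\mathbb P(0\notin[\omega|_{[-n,0]}])$, and so it is upper semicontinuous. Therefore $\theta(p_c)\ge1-Cp_c\ge1/2$, which proves (ii).

Proposition 4.1 now applies for all $p\le p_c$. Since $|\cdot|$ is equivalent to the Euclidean distance on a layer, it gives (iii). □

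**5. Final remarks and examples.** The assumption $d\ge2$ provides room for independent trials on a face. When $d=1$, the map $F$ is the identity and the model is oriented site percolation.

The map $A\mapsto[A]$ is the closure operator of a bootstrap percolation on $\mathbb Z^{d+1}$ whose update rules all lie in one open half-space (see [11] for this correspondence). Theorem 1.2 thus also gives an oriented bootstrap percolation in three dimensions with a discontinuous transition at a nontrivial critical density.

We have not settled the case $M=0$, nor the quadratic contact process in continuous time. A large $M$ is needed to make the loss $n$ in (2.1) much smaller than the advance. For $M=0$ one would need the noise itself to spread an advance along a face with negligible loss, which seems to require regularity of a limit shape. In continuous time there is the further difficulty that holes can split. We also do not know the true tail of the hole size at $p_c$.

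EXAMPLE 5.1. Let the initial population be finite. An occupied point $x$ has at least $d\ge2$ occupied parents, so for each $i$ one of them has the same $i$th coordinate as $x$. Hence the maximum of each coordinate over the population never increases. Since the sum of the coordinates is the time, the population dies out after a bounded number of generations, whatever the value of $p$.

For $p\le p_c$ the model is therefore bistable: a dense equilibrium exists, but no finite colony can establish it. This explains why Theorem 1.2 is consistent with the results of Bezuidenhout and Gray [3] on critical attractive systems, which concern survival from finite sets.
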